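# Asymptotic phase-locking in two-qubit systems with arbitrary Lindbladians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all time-independent Lindbladians that lock the persistent oscillations of two qubits for every initial state. The Hamiltonian, the Lindblad operators, the phase shift and the amplitude ratio are arbitrary. The earlier classification by Štěrba, Novotný and Jex required normal Lindblad operators, identical non-interacting qubits and equal amplitudes. Every mechanism is either a noiseless subsystem, built from one of two explicit families of square-zero matrices, or a configuration of decoherence-free subspaces from an explicit list. For freely evolving identical qubits, the known real family of mechanisms extends to a complex one, and the sharp visibility bound without a decoherence-free subspace rises from $1/2$ to $1/\sqrt2$. Detuned non-interacting qubits can be locked exactly, but only by generators without a faithful stationary state. Finally, every two-qubit mechanism has an entangled asymptotic state.

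## 1. Introduction

Since Huygens described his pendulum clocks, a basic question about synchronization has been which couplings bring two oscillators to a common rhythm from any starting point. Its quantum version has been studied for driven systems, for transient regimes, and for oscillations that never decay; see [2] for a review.

The last of these, asymptotic synchronization, is governed by the imaginary eigenvalues of the generator. Dynamical symmetries produce such eigenvalues [3]. Buča, Booker and Jaksch [4] characterized them algebraically and derived criteria for synchronization. For amplitude-damped XX chains, necessary and sufficient conditions for locking of the edge qubits were obtained in [5, 6], where locking was found to be accompanied by entanglement. These works give criteria or solve particular models, but do not enumerate the possible mechanisms.

The closest earlier work is the enumeration by Štěrba, Novotný and Jex [1]. They considered two identical qubits with a free Hamiltonian and normal Lindblad operators. They found two classes $L_1,L_2$, their overlap $L_s$, and a family $L_\theta$. Normality guarantees that the maximally mixed state is stationary, on which their method relies. It excludes emission, pumping and thermal relaxation.

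In this work we remove the restrictions on both the Lindblad operators and the Hamiltonian, and we allow unequal amplitudes. Instead of solving commutation relations for the Lindblad operators, we use the fact that the elementary oscillating attractors of any Lindbladian square to zero. For two qubits, this equation and the locking condition can be solved together in closed form. The result is the complete classification in Theorem 4.2.

Section 2 recalls the asymptotic theory, and Section 3 defines locking. Section 4 gives the catalogue and specializes it to the setting of [1]. Section 5 treats visibility, detuning and entanglement, and Section 6 concludes. The catalogue is derived in Appendix A.

## 2. Quantum Markov dynamical semigroups and their asymptotics

On a finite-dimensional space $\mathscr H$, write the generator as

$$\mathcal L(\rho)=G\rho+\rho G^\dagger+\sum_jL_j\rho L_j^\dagger,\qquad G=-iH-\tfrac12\sum_jL_j^\dagger L_j. \tag{1}$$

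The attractor space $\mathrm{Att}(\mathcal L)$ is spanned by the eigenoperators with purely imaginary eigenvalues, including zero. Every trajectory approaches a trajectory in this space, and the states in it are called asymptotic. We use the following structure theorem.

**Theorem 2.1** ([7]; see also [8]). *There is an orthogonal decomposition $\mathscr H=\mathscr D\oplus\bigoplus_k\mathscr N_k\otimes\mathscr M_k$, with Hermitian operators $h_k$ on $\mathscr N_k$ and faithful states $\tau_k$ on $\mathscr M_k$, such that*

$$\mathrm{Att}(\mathcal L)=\bigoplus_k\mathcal B(\mathscr N_k)\otimes\tau_k,\qquad \mathcal L(x\otimes\tau_k)=-i[h_k,x]\otimes\tau_k .$$

The summands $\mathscr N_k\otimes\mathscr M_k$ are called *blocks*. They describe decoherence-free subspaces and noiseless subsystems [9].

For a tuple $c=(c_j)$ of complex numbers, let $\mathscr K_c$ be the largest $G$-invariant subspace on which every $L_j$ acts as $c_j$. A nonzero $\mathscr K_c$ is a *dark space*. Dark spaces are found directly from $H$ and the $L_j$ by linear algebra. The next facts are standard, and we include their proof.

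**Lemma 2.2.**

1. *Each block is invariant under $L_j$ and $G$. On it, $L_j=I\otimes l_{jk}$ and $G=-ih_k\otimes I+I\otimes g_k$.*
2. *The blocks with $\dim\mathscr M_k=1$ are exactly the dark spaces. If $P$ projects onto one of them, its asymptotic Hamiltonian is $h=PHP$, up to a constant.*

*Proof.* Let $\rho\ge0$ be stationary and let $Q$ project onto its kernel. Then $Q\mathcal L(\rho)Q=0$ gives $QL_j\rho=0$, and $Q\mathcal L(\rho)=0$ then gives $QG\rho=0$. So the support of $\rho$ is invariant under $L_j$ and $G$.

Apply this to $\mathcal L+i[\hat h,\cdot\,]$, where $\hat h=\bigoplus_k h_k\otimes I$. This generator annihilates every $|a\rangle\langle a|\otimes\tau_k$. Hence $L_j$ and $G+i\hat h$ preserve every subspace $a\otimes\mathscr M_k$, which proves part 1.

By part 1, a block with $\dim\mathscr M_k=1$ lies in a dark space. Conversely, on $\mathscr K_c$ we have $G=-iPHP-\frac12\sum_j|c_j|^2$, so $\mathcal L(x)=-i[PHP,x]$ for $x\in\mathcal B(\mathscr K_c)$. All pure states in $\mathscr K_c$ are therefore asymptotic. By Theorem 2.1, $\mathscr K_c$ lies in one block with $\dim\mathscr M_k=1$. ∎

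A single-qubit generator is *irreducible* if it has no dark space. Equivalently, its attractor space is $\mathbb C\tau$ for a faithful state $\tau$.

## 3. Definitions of synchronization and phase-locking

From now on $\mathscr H=\mathbb C^2\otimes\mathbb C^2$, and the qubits are called $A$ and $B$. Up to decaying terms, every trajectory has the form

$$\rho(t)=X_0+\sum_{\omega>0}\left(e^{-i\omega t}X_\omega+e^{i\omega t}X_\omega^\dagger\right),\qquad \mathcal L(X_\omega)=-i\omega X_\omega .$$

**Definition 3.1.** Let $\zeta\in\mathbb C\setminus\{0\}$. The generator $\mathcal L$ is a *$\zeta$-locking mechanism* if every eigenoperator $X$ with eigenvalue $-i\omega$, $\omega>0$, satisfies

$$\operatorname{Tr}_AX=\zeta\operatorname{Tr}_BX, \tag{2}$$

and these partial traces are nonzero for at least one such $X$.

States span all operators, so (2) says that, for every initial state, each persistent local signal of $B$ repeats that of $A$ with phase shift $\arg\zeta$ and amplitude ratio $|\zeta|$. For $\zeta=e^{i\varphi}$ this is the condition imposed on attractors in [1]. The value $\zeta=1$ is synchronization and $\zeta=-1$ is antisynchronization. As in [1], the locking is *complete* if the stationary parts of the two reduced states also agree.

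One could instead require the oscillating parts to agree after a fixed rotation of one qubit. A local unitary reduces that requirement to $\zeta=1$. It is therefore covered as well, since $H$ is arbitrary.

## 4. Two-qubit synchronization and phase-locking

Write $\sigma_+=|0\rangle\langle1|$, $\sigma_-=\sigma_+^\dagger$ and $Z=|0\rangle\langle0|-|1\rangle\langle1|$. The phrase "in a suitable basis" refers to one orthonormal basis $|0\rangle,|1\rangle$, used for both qubits.

### 4.1 General approach

By Theorem 2.1, the attractors of positive frequency are spanned by operators $|u\rangle\langle v|\otimes\tau_k$, where $u,v$ are eigenvectors of $h_k$ and $u$ has the larger eigenvalue. Each of these operators squares to zero. The following lemma lists all candidates.

**Lemma 4.1.** *The operators $X$ with $X^2=0$ and $\operatorname{Tr}_AX=\zeta\operatorname{Tr}_BX\ne0$ are exactly the nonzero multiples of the following.*

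**(a)** *In a suitable basis, with $\alpha\in\mathbb C\setminus\{0\}$ and $\kappa\in\mathbb C$,*

$$X_{\alpha,\kappa}=(1+\alpha)|00\rangle\Big(\tfrac\zeta\alpha\langle01|+\langle10|\Big)+(1-\alpha)\Big(|01\rangle-\tfrac\zeta\alpha|10\rangle\Big)\langle11|+\kappa|00\rangle\langle11|. \tag{3}$$

*The rank is one for $\alpha=\pm1$ and two otherwise.*

**(b)** *The operators $(R\otimes R)(Y_+\oplus Y_-)(R\otimes R)^{-1}$ with $R$ invertible, where*

$$Y_\pm=\begin{pmatrix}1\pm\zeta&p_\pm\\q_\pm&-(1\pm\zeta)\end{pmatrix},\qquad p_\pm q_\pm=-(1\pm\zeta)^2. \tag{4}$$

*Here $Y_+$ acts on $(|00\rangle,|11\rangle)$ and $Y_-$ on $(|01\rangle,|10\rangle)$. The rank is two unless $Y_+$ or $Y_-$ vanishes, which requires $\zeta=\pm1$.*

### 4.2 Catalogue of all mechanisms

**Noiseless subsystems.** Take a rank-two operator from Lemma 4.1, with singular value decomposition $X=\sum_{i=0,1}\lambda_i|f_i\rangle\langle g_i|$. Since $X^2=0$, the four vectors are orthonormal. Define a unitary $W$ and a state $\tau$ by

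$$W|0i\rangle=f_i,\qquad W|1i\rangle=g_i,\qquad \tau=\frac{\operatorname{diag}(\lambda_0,\lambda_1)}{\lambda_0+\lambda_1}.$$

A generator is of *type N* if, for some such $X$ and some $\omega>0$,

$$H=W\left(\tfrac\omega2Z\otimes I+I\otimes h'\right)W^\dagger,\qquad L_j=W(I\otimes l_j)W^\dagger, \tag{5}$$

where $(h',l_j)$ is an irreducible qubit generator with stationary state $\tau$.

This set of generators depends only on the line $\mathbb CX$. Indeed, the polar part of $X$ is $W(\sigma_+\otimes I)W^\dagger$, which fixes the tensor factorization.

**Dark spaces.** A dark space is *active* if $h=PHP$ is not scalar on it. We list eigenspaces of $h$ in order of decreasing eigenvalue, separated by $\succ$, with braces around a degenerate eigenspace. Vectors in the list need not be normalized. Put

$$\psi_+=\bar\zeta|01\rangle+|10\rangle,\qquad\psi_-=|01\rangle+\zeta|10\rangle,$$

and let $\psi_\pm^\perp$ be orthogonal to $\psi_\pm$ in $\operatorname{span}(|01\rangle,|10\rangle)$.

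Let $s=(|01\rangle-|10\rangle)/\sqrt2$ be the singlet. With the Pauli matrices $\sigma_a$, the vectors $t_a=(\sigma_a\otimes I)s$, $a=1,2,3$, form an orthonormal basis of the symmetric subspace $\mathscr S$. For $w=w_0s+\sum_aw_at_a$, write $\vec w=(w_1,w_2,w_3)$, and let $\vec w^{\,*}$ be its complex conjugate. A pair of the form $(a\otimes b,\ a^\perp\otimes b^\perp)$ is called *silent*.

**Theorem 4.2.** *A two-qubit Lindbladian is a $\zeta$-locking mechanism if and only if it is of type N, or its active dark spaces form, in a suitable basis, one of the following configurations.*

*For $\zeta\neq\pm1$:*

- **D1.** *One plane, with $|00\rangle\succ\psi_++\kappa|11\rangle$ or $\psi_-+\kappa|00\rangle\succ|11\rangle$, where $\kappa\in\mathbb C$.*
- **D2.** *One space, with $|00\rangle\succ\{\psi_+,|11\rangle\}$ or $\{|00\rangle,\psi_-\}\succ|11\rangle$.*
- **D3** *(only if $|\zeta|=1$). One space, with $|00\rangle\succ\psi_+\succ|11\rangle$.*
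- **D4** *(only if $\operatorname{Re}\zeta=0$). Two planes, either $|00\rangle\succ\psi_+$ and $|11\rangle\succ\psi_+^\perp$, or $\psi_-\succ|11\rangle$ and $\psi_-^\perp\succ|00\rangle$.*

*For $\zeta=1$:*

- **S1.** *One subspace of $\mathscr S$, other than a plane whose eigenvectors form a silent pair.*
- **S2.** *The plane $\operatorname{span}(|00\rangle,|11\rangle)$ with $h$ non-diagonal, together with $\operatorname{span}(|01\rangle,|10\rangle)$ with $h$ diagonal.*

*For $\zeta=-1$:*

- **A1.** *One plane whose eigenvectors $u,v$ are not a silent pair and satisfy $\vec u\times\vec v^{\,*}=0$.*
- **A2.** *One space with exactly two eigenspaces, $\mathbb Cs$ and a subspace of $\mathscr S$ of dimension two or three.*
- **A3.** *One space with eigenbasis $|00\rangle,s,|11\rangle$.*
- **A4.** *The plane $\operatorname{span}(|00\rangle,|11\rangle)$ with $h$ diagonal, together with $\operatorname{span}(|01\rangle,|10\rangle)$ with $h$ non-diagonal.*
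- **A5.** *Two planes with eigenvectors $t_1\pm iy$ and $t_3\pm iy'$, where*
$$y=\cos\beta\,t_2+e^{i\gamma}\sin\beta\,s,\qquad y'=\sin\beta\,t_2-e^{i\gamma}\cos\beta\,s,$$
*with $0<\beta<\pi/2$ and $\cos\gamma\ne0$.*

Configurations D1–D3 also lock when $\zeta=\pm1$, and are then included in S1 or A1–A3. The theorem needs no stationary state as input and places no condition on the remaining blocks.

The Lindblad operators behind a given configuration are easy to write down. Let $P$ project onto a subspace $\mathscr K$, and put $Q=I-P$. Evaluating $QGP=0$ shows that $\mathscr K\subseteq\mathscr K_c$ exactly when

$$L_j=c_jI+M_j,\qquad M_jP=0,\qquad QHP=\frac i2\sum_jc_jM_j^\dagger P. \tag{6}$$

This is the known invariance condition [7, 10]. The following instance of dissipative subspace stabilization [10] shows that it can be met for any Hamiltonian.

**Proposition 4.3.** *For every $H$ and every $\mathscr K$ of dimension $0<n<4$, there are traceless Lindblad operators for which $\mathrm{Att}(\mathcal L)=\mathcal B(\mathscr K)$. Every entry of Theorem 4.2 is realized by some generator.*

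*Proof.* Choose a unit vector $k\in\mathscr K$ and an orthonormal basis $(e_m)$ of $\mathscr K^\perp$. Set

$$L_0=P-\frac n{4-n}Q+2iPHQ,\qquad L_m=|k\rangle\langle e_m|.$$

These operators are traceless and satisfy (6) with $c_0=1$ and $c_m=0$. In the Heisenberg picture,

$$\mathcal L^*(Q)=-\sum_jQL_j^\dagger PL_jQ\le-Q.$$

So the population outside $\mathscr K$ decays, and $\mathscr K$ is the only block.

This realizes every configuration with one proper active space. For two planes, take a block-diagonal $H$ and $L=P-Q$. The four-dimensional case of A2 is the Heisenberg exchange Hamiltonian without dissipation. For type N, take $h'=\epsilon Z$ with $\epsilon\ne0$ and the single operator

$$l=\sqrt{\tau_{00}}\,\sigma_++\sqrt{\tau_{11}}\,\sigma_- . \tag{7}$$

This qubit generator annihilates $\tau$. It is irreducible, because its operator $G$ is diagonal with distinct entries while $l$ exchanges the two basis lines. ∎

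### 4.3 Freely evolving identical qubits

Now return to the setting of [1], with

$$H=\tfrac\Delta2(Z\otimes I+I\otimes Z),\qquad\Delta>0,\qquad|\zeta|=1.$$

Call a mechanism *free* if $[H,X]=\omega X$ for each attractor $X$ of frequency $\omega>0$. This is automatic for normal Lindblad operators [1, Theorem 2.1].

Let $\psi=(|01\rangle+\zeta|10\rangle)/\sqrt2$ and $\psi^\perp=(|01\rangle-\zeta|10\rangle)/\sqrt2$. For $\alpha\ne0,\pm1$, define

$$\chi_+=\frac{1+\bar\alpha}{|1+\alpha|}\,\frac{\bar\zeta|01\rangle+\bar\alpha|10\rangle}{\sqrt{1+|\alpha|^2}},\qquad \chi_-=\frac{1-\alpha}{|1-\alpha|}\,\frac{\alpha|01\rangle-\zeta|10\rangle}{\sqrt{1+|\alpha|^2}}.$$

Let $W_\alpha$ fix $|00\rangle$ and $|11\rangle$, and send $|10\rangle\mapsto\chi_+$ and $|01\rangle\mapsto\chi_-$. Put

$$\tau_\alpha=\frac{\operatorname{diag}(|1+\alpha|,\,|1-\alpha|)}{|1+\alpha|+|1-\alpha|}.$$

**Corollary 4.4.** *The free mechanisms are exactly the following.*

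- **Class $\mathcal C_1$.** *In the basis $(|00\rangle,\psi,\psi^\perp,|11\rangle)$,*
$$L_j=\begin{pmatrix}c_jI&B_j\\0&C_j\end{pmatrix},\qquad\sum_j\bar c_jB_j=0,$$
*subject to two conditions. Some $B_j$ is nonzero or some $C_j$ is non-scalar. No eigenvector $w\in\operatorname{span}(\psi^\perp,|11\rangle)$ of $G$ satisfies $L_jw=c_jw$ for all $j$.*
- **Class $\mathcal C_2$.** *The same, with $|00\rangle$ and $|11\rangle$ exchanged.*
- **Class $\mathcal C_s$.** *$L_j=c_jI+|b_j\rangle\langle\psi^\perp|$, where the vectors $b_j$ are not all zero and $\sum_j\bar c_jb_j\in\mathbb C\psi^\perp$.*
- **Classes $\mathcal C_\alpha$**, *$\alpha\in\mathbb C\setminus\{0,\pm1\}$. Here $L_j=W_\alpha(I\otimes l_j)W_\alpha^\dagger$, where $(\frac\Delta2Z,l_j)$ is irreducible with stationary state $\tau_\alpha$.*

*Proof.* Consider first active dark spaces. Freeness forces the eigenvectors of $h$ to be eigenvectors of $H$. For a zero-energy vector $w$, each of $|00\rangle\langle w|$ and $|w\rangle\langle11|$ satisfies (2) exactly when $w\in\mathbb C\psi$. An active space is therefore spanned by at least two of $|00\rangle,\psi,|11\rangle$, and there can be only one such space.

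The pair $(|00\rangle,|11\rangle)$ is silent, so three possibilities remain. Equation (6) with $QHP=0$ gives the stated matrices. The two conditions in $\mathcal C_1$ say that the complementary plane is not a dark space and that the dark space is no larger than $\operatorname{span}(|00\rangle,\psi)$. In $\mathcal C_s$, a nonzero $b_j$ prevents the dark space from being all of $\mathscr H$.

For type N, freeness and a nonzero partial trace force $\omega=\Delta$ and $\operatorname{Tr}_BX\propto\sigma_+$. Thus $X$ has the form (3) in the energy basis, with $\kappa=0$. Direct substitution gives

$$X_{\alpha,0}=\frac{\sqrt{1+|\alpha|^2}}{\alpha}\,\big(|1+\alpha|+|1-\alpha|\big)\,W_\alpha(\sigma_+\otimes\tau_\alpha)W_\alpha^\dagger. \tag{8}$$

Since $W_\alpha$ commutes with $H$, equation (5) holds with $h'=\frac\Delta2Z$. Conversely, each listed generator has the block structure just described, so it is a free mechanism. ∎

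The attractor of the class $L_\theta$ in [1] is a multiple of $X_{\alpha,0}$ with $\alpha=i\tan\theta$. Those of $L_1$ and $L_2$ correspond to $\alpha=1$ and $\alpha=-1$. The known attractors thus occupy the imaginary axis and two points of the $\alpha$-plane.

A generator in $\mathcal C_\alpha$ is unital only if $\tau_\alpha=I/2$, that is, only if $\operatorname{Re}\alpha=0$. All the other classes $\mathcal C_\alpha$ are inaccessible to normal operators. By (7), one non-normal operator suffices to realize each of them.

### 4.4 Complete locking

Locking is complete exactly when every stationary state has equal reduced states.

In $\mathcal C_s$ this always holds, since the stationary states are diagonal in $(|00\rangle,\psi,\psi^\perp,|11\rangle)$.

In $\mathcal C_\alpha$, the stationary states are mixtures of $W_\alpha(|i\rangle\langle i|\otimes\tau_\alpha)W_\alpha^\dagger$, $i=0,1$. Their reduced states agree exactly when those of $\chi_\pm$ do, that is, when $|\alpha|=1$. The two classes $L_{\pm\pi/4}$ of [1] therefore extend to the whole unit circle without $\pm1$.

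In $\mathcal C_1$, a stationary state $\rho$ satisfies

$$\operatorname{Tr}_B\rho-\operatorname{Tr}_A\rho=\frac{1+\zeta}{\sqrt2}\langle\psi^\perp|\rho|11\rangle\,\sigma_++\text{h.c.}$$

Locking is then complete exactly when $\zeta=-1$ or this coherence vanishes in all stationary states. The class $\mathcal C_2$ is analogous.

## 5. Asymptotic properties of the mechanisms

### 5.1 Visibility of the locked oscillations

For a free mechanism, the visibility is the amplitude of the persistent oscillation of $\langle\sigma_x\rangle$ on either qubit. Let $V$ be its maximum over initial states.

**Proposition 5.1.** *In $\mathcal C_s$, $V=1$. In $\mathcal C_1$ and $\mathcal C_2$, $V=1/\sqrt2$. In $\mathcal C_\alpha$,*

$$V=\frac{2|\alpha|}{\sqrt{1+|\alpha|^2}\,\big(|1+\alpha|+|1-\alpha|\big)}. \tag{9}$$

*The free mechanisms without a decoherence-free subspace attain exactly the values $0<V<1/\sqrt2$.*

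*Proof.* The dark space of $\mathcal C_s$ contains $(|0\rangle+|1\rangle)\otimes(|0\rangle+\bar\zeta|1\rangle)/2$, which has visibility one.

In the other classes, the oscillating part is $z e^{-i\Delta t}\hat X+\text{h.c.}$, where $\hat X=X_{\alpha,0}/\|X_{\alpha,0}\|_1$. We take $\alpha=1$ for $\mathcal C_1$ and $\alpha=-1$ for $\mathcal C_2$. The number $z$ is an off-diagonal entry of a positive $2\times2$ matrix of trace at most one. Hence $|z|\le1/2$, and equality is attained.

Since $\operatorname{Tr}_BX_{\alpha,0}=2\sigma_+$, we get $V=2/\|X_{\alpha,0}\|_1$, which is (9). The triangle inequality gives $|1+\alpha|+|1-\alpha|\ge2\max(1,|\alpha|)$. Thus $V\le1/\sqrt2$, with equality only at $\alpha=\pm1$. Real $\alpha\in(0,1)$ gives every smaller positive value. ∎

On the imaginary axis, (9) becomes $\frac12|\sin2\theta|$, the value found in [1]. The bound $1/2$ obtained there is thus a consequence of unitality, and does not follow from the absence of a decoherence-free subspace.

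### 5.2 Detuning and frequency shifts

Detuned qubits have been synchronized through a lossy resonator with a tuned interaction [11]. The catalogue shows what is possible with no interaction Hamiltonian.

**Proposition 5.2.** *Let $H=\frac12(\omega_AZ\otimes I+\omega_BI\otimes Z)$ with $\omega_A>\omega_B>0$.*

1. *No locking mechanism with this Hamiltonian has a faithful stationary state. In particular, none is unital.*
2. *For $|\zeta|=1$ and any $\Gamma>0$, the single traceless operator*
$$L=\sqrt\Gamma\,\big(I-4|\psi^\perp\rangle\langle\psi^\perp|\big)+\frac{i(\omega_A-\omega_B)}{\sqrt\Gamma}\,|\psi\rangle\langle\psi^\perp|$$
*gives $\zeta$-locking at frequency $(\omega_A+\omega_B)/2$, with maximal visibility one.*

*Proof.* A faithful stationary state forces $\mathscr D=0$. Each block and its orthogonal complement are then $G$-invariant, so each block is invariant under $H=\frac i2(G-G^\dagger)$. The spectrum of $H$ is simple.

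In a dark space, the eigenvectors $u,v$ of $h$ are consequently computational basis vectors. For $u\ne v$, at least one partial trace of $|u\rangle\langle v|$ vanishes.

In type N, the ranges of $X$ and $X^\dagger$ are complementary $H$-invariant planes. By (5), the first contains the highest level $|00\rangle$ and the second contains the lowest level $|11\rangle$. Thus $X$ has the form $\sigma_+\otimes x$ or $x\otimes\sigma_+$, and again one partial trace vanishes. In both cases (2) forces the other to vanish too, which proves part 1.

For part 2, let $\mathscr K=\operatorname{span}(|00\rangle,\psi,|11\rangle)$. Then $QHP=\frac12(\omega_A-\omega_B)|\psi^\perp\rangle\langle\psi|$, so (6) holds with $c=\sqrt\Gamma$. Since $L$ is not scalar, $\mathscr K_c=\mathscr K$. Moreover, $PHP=\frac12(\omega_A+\omega_B)\operatorname{diag}(1,0,-1)$. This is the configuration of $\mathcal C_s$, at the mean frequency. ∎

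Dissipation can also change the common frequency of identical qubits. Apply Proposition 4.3 to the free Hamiltonian of Section 4.3 and

$$\mathscr K=\operatorname{span}\big(|00\rangle,\ \cos\beta\,\psi+\sin\beta\,|11\rangle\big),\qquad0\le\beta<\pi/2.$$

The result is of the form D1, with frequency $\Delta(1+\sin^2\beta)$. Every frequency in $[\Delta,2\Delta)$ occurs.

### 5.3 Phase-locking and entanglement

Along individual trajectories, locking can increase or decrease entanglement [1]. The set of all asymptotic states nevertheless obeys a general rule, related to the coexistence found for XX chains in [5, 6].

**Theorem 5.3.** *Every two-qubit locking mechanism has an entangled asymptotic state.*

*Proof.* Suppose that all asymptotic states are separable. We show that every elementary oscillating attractor has a vanishing partial trace, which contradicts Definition 3.1.

A plane consisting of product vectors is $e\otimes\mathbb C^2$ or $\mathbb C^2\otimes e$. For orthogonal $u,v$ in such a plane, one partial trace of $|u\rangle\langle v|$ vanishes. This settles the dark-space mechanisms.

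In type N, the states $\rho_a=W(|a\rangle\langle a|\otimes\tau)W^\dagger$ are asymptotic for all unit vectors $a$. Each support $W(a\otimes\mathbb C^2)$ is then spanned by product vectors. Identifying two-qubit vectors with $2\times2$ matrices, these product vectors are the zeros of the binary quadratic form $b\mapsto\det W(a\otimes b)$.

The discriminant of this form is a homogeneous quartic in $a$, so it vanishes at some unit vector $a_0$. A binary quadratic form with zero discriminant and two independent zeros vanishes identically. After exchanging the qubits if necessary, we obtain

$$W=|e_0\rangle\langle a_0|\otimes U_0+|e_1\rangle\langle a_1|\otimes U_1,$$

with orthonormal bases $(e_i)$, $(a_i)$ and unitaries $U_i$.

Put $\eta=U_0\tau U_0^\dagger$ and $\Lambda=U_1U_0^\dagger$. For $a=(a_0+a_1)/\sqrt2$, positivity of the partial transpose of $\rho_a$ [12] gives

$$\begin{pmatrix}\eta&\Lambda\eta\\ \eta\Lambda^\dagger&\Lambda\eta\Lambda^\dagger\end{pmatrix}\ge0 .$$

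Take the trace of the Schur complement, in a basis where $\eta=\operatorname{diag}(p_0,p_1)$:

$$1\ge\operatorname{Tr}\big(\eta\Lambda^\dagger\eta^{-1}\Lambda\eta\big)=1+|\Lambda_{01}|^2\frac{(p_0-p_1)^2}{p_0p_1}.$$

Hence $\Lambda$ commutes with $\eta$. It follows that $\operatorname{Tr}_AW(x\otimes\tau)W^\dagger=(\operatorname{Tr}x)\,\eta$ for every $x$. This vanishes for $x=\sigma_+$. ∎

## 6. Conclusions

Theorem 4.2 determines all time-independent Markovian mechanisms that lock the reduced states of two qubits for every initial state. The rank of the elementary oscillating attractors separates them into noiseless subsystems and dark-space configurations. Additional configurations appear precisely at $\zeta=\pm1$, on the unit circle, and on the imaginary axis.

Non-normal dissipation gives a complex family of free mechanisms, higher visibility without a decoherence-free subspace, shifted frequencies, and exact locking of detuned qubits. In every case, some asymptotic state is entangled.

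The reduction to square-zero operators holds in any finite dimension, but their explicit solution here uses the algebra of $2\times2$ matrices. Larger systems, and the weaker locking of a single observable, are not classified in this paper.

## References

1. D. Štěrba, J. Novotný and I. Jex, *Asymptotic phase-locking and synchronization in two-qubit systems*, J. Phys. Commun. **7** (2023), doi:10.1088/2399-6528/acc0d4; arXiv:2210.07320.
2. P. Solanki et al., *Quantum synchronization*, arXiv:2607.19328.
3. J. Tindall, C. Sánchez Muñoz, B. Buča and D. Jaksch, New J. Phys. **22**, 013026 (2020).
4. B. Buča, C. Booker and D. Jaksch, SciPost Phys. **12**, 097 (2022).
5. B. Çakmak, K. Sümer, S. Campbell and G. Karpat, Phys. Rev. A **114**, L030202 (2026).
6. K. Sümer, E. Y. Aldırmaz, S. Campbell, B. Çakmak and G. Karpat, *Quantum synchronization in XX chains under relaxation*, arXiv:2611.14657.
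7. B. Baumgartner and H. Narnhofer, J. Phys. A **41**, 395303 (2008); arXiv:0806.3164.
8. V. V. Albert, B. Bradlyn, M. Fraas and L. Jiang, Phys. Rev. X **6**, 041031 (2016).
9. E. Knill, R. Laflamme and L. Viola, Phys. Rev. Lett. **84**, 2525 (2000).
10. F. Ticozzi and L. Viola, IEEE Trans. Autom. Control **53**, 2048 (2008).
11. B. Militello and A. Napoli, *Synchronizing two superconducting qubits through a dissipating resonator*, arXiv:2108.01323.
12. A. Peres, Phys. Rev. Lett. **77**, 1413 (1996).

## Appendix A. Derivation of the catalogue

### A.1 Proof of Lemma 4.1

A square-zero operator is traceless. Condition (2) therefore gives

$$X=x\otimes I+\zeta I\otimes x+T,\qquad T=\sum_iy_i\otimes z_i,$$

where $x\ne0$ and the $y_i,z_i$ are traceless.

Traceless $2\times2$ matrices satisfy $\{y,z\}=\operatorname{Tr}(yz)I$. In particular,

$$\operatorname{Tr}_AT^2=\tfrac12\sum_{i,j}\operatorname{Tr}(y_iy_j)\{z_i,z_j\}$$

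is scalar, and so is $\operatorname{Tr}_BT^2$. The traceless parts of $\operatorname{Tr}_AX^2$ and $\operatorname{Tr}_BX^2$ are thus

$$2\sum_i\operatorname{Tr}(xy_i)z_i\qquad\text{and}\qquad2\zeta\sum_i\operatorname{Tr}(xz_i)y_i .$$

Both must vanish. Hence $T\in x^\circ\otimes x^\circ$, where $x^\circ$ is the space of traceless $y$ with $\operatorname{Tr}(xy)=0$.

*Suppose $x$ is nilpotent.* In a suitable basis and after rescaling, $x=\sigma_+$. Then $x^\circ=\operatorname{span}(\sigma_+,Z)$, so

$$X=\sigma_+\otimes(I+\alpha Z)+(\zeta I+\mu Z)\otimes\sigma_++\kappa\,\sigma_+\otimes\sigma_++\nu\,Z\otimes Z .$$

This matrix is upper triangular with diagonal $\nu Z\otimes Z$, so $\nu=0$. Using $Z\sigma_+=\sigma_+=-\sigma_+Z$, we find

$$X^2=2(\zeta-\alpha\mu)\,\sigma_+\otimes\sigma_+ .$$

Thus $X^2=0$ exactly when $\alpha\neq0$ and $\mu=\zeta/\alpha$. This is (3).

*Suppose $x$ is not nilpotent.* After rescaling, $x=RZR^{-1}$. Conjugation by $R\otimes R$ preserves both conditions on $X$, so we may take $x=Z$. Then $x^\circ=\operatorname{span}(\sigma_+,\sigma_-)$, and $X$ consists of the two traceless blocks in (4). It squares to zero exactly when both determinants vanish.

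The ranks can be read off from (3) and (4). ∎

### A.2 Reduction to pairs of vectors

We now prove Theorem 4.2. Suppose first that a block has two factors of dimension at least two. It then fills $\mathscr H$. If there are oscillations, Lemma 2.2 puts the generator in the form (5), with an irreducible qubit generator.

Conversely, (5) is the sum of two commuting generators on separate factors, so its attractor space is $W(\mathcal B(\mathbb C^2)\otimes\tau)W^\dagger$. The only positive-frequency attractor, up to scale, is $W(\sigma_+\otimes\tau)W^\dagger$. It has rank two and squares to zero. By Lemma 4.1, such a generator locks exactly when it is of type N.

In every other case, all oscillations come from active dark spaces. There is either one active space or two orthogonal active planes.

Call an orthogonal pair $(u,v)$ *locked* if $|u\rangle\langle v|$ satisfies (2). Both partial traces vanish exactly when the reduced states of $u$ and $v$ have orthogonal supports on each qubit. This is precisely the silent case. In particular, a vector has at most one silent partner, up to scale.

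The generator is therefore a mechanism exactly when all eigenvector pairs $u\succ v$ in its active spaces are locked and at least one is not silent.

We will split an active space at a gap in the spectrum of $h$, writing $\mathscr K=\mathscr K^+\oplus\mathscr K^-$ for its upper and lower parts. By sesquilinearity, all pairs in $\mathscr K^+\times\mathscr K^-$ must then be locked.

### A.3 The case $\zeta\ne\pm1$

The rank-one operators in Lemma 4.1 are those in (3) with $\alpha=\pm1$. They give exactly the two forms of D1. Thus a non-silent locked pair consists of a vector $a\otimes a$ and an entangled vector. The two forms are interchanged by reversing the pair, conjugating $\zeta$, and exchanging $|0\rangle$ with $|1\rangle$.

For fixed $u$, let $N(u)$ be the subspace of vectors $v$ such that $(u,v)$ is locked. There are three possibilities.

- If $u$ is entangled, $N(u)$ contains only vectors of the form $a\otimes a$, so it contains no plane.
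- If $u$ is a product vector not of the form $a\otimes a$, then $N(u)$ is the line of its silent partner.
- If $u=|00\rangle$ in a suitable basis, then $N(u)=\operatorname{span}(\psi_+,|11\rangle)$.

Symmetrically, a lower vector has a plane of upper partners only if it is $|11\rangle$ in a suitable basis. That plane is $\operatorname{span}(|00\rangle,\psi_-)$.

*One active space.* Dimension two gives D1. Dimension four is impossible. A splitting $1+3$ or $3+1$ would require three independent partners. A splitting $2+2$ would require a plane consisting of vectors $a\otimes a$.

In dimension three, a simple top eigenvalue forces the top eigenvector to be $|00\rangle$ and its complement to be $\operatorname{span}(\psi_+,|11\rangle)$. The analogous statement holds for a simple bottom eigenvalue. With two distinct eigenvalues, this gives D2.

With three distinct eigenvalues, both statements apply. The bottom eigenvector has the form $b\otimes b$ and is orthogonal to $|00\rangle$, so it is $|11\rangle$. The middle one is then proportional to both $\psi_+$ and $\psi_-$. This requires $|\zeta|=1$ and gives D3.

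*Two active planes.* By the symmetry above, assume that a non-silent pair is $|00\rangle\succ\psi_++\kappa|11\rangle$. The only silent pair orthogonal to $|00\rangle$ is $\{|01\rangle,|10\rangle\}$, and it is not orthogonal to $\psi_++\kappa|11\rangle$.

The second pair is therefore non-silent, and contains a vector $b\otimes b$ orthogonal to $|00\rangle$. This vector is $|11\rangle$. Hence $\kappa=0$, and the remaining vector is $\psi_+^\perp=|01\rangle-\zeta|10\rangle$.

The order $\psi_+^\perp\succ|11\rangle$ would require $\psi_+^\perp\propto\psi_-$, which is impossible. The opposite order requires $\psi_+^\perp\propto|01\rangle+\bar\zeta|10\rangle$, that is, $\bar\zeta=-\zeta$. This gives D4.

Conversely, every pair occurring in D1–D4 is silent or of the form D1, and at least one is non-silent.

### A.4 The case $\zeta=1$

For any vector $u$, we have $u=\big((u_0I+\vec u\cdot\vec\sigma)\otimes I\big)s$. Exchanging the qubits changes the sign of $u_0$ and leaves $\vec u$ fixed. For orthogonal $u,v$, multiplication of Pauli matrices gives

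$$\begin{aligned}\operatorname{Tr}_B|u\rangle\langle v|&=\tfrac12\big[i\,\vec u\times\vec v^{\,*}+(u_0\vec v^{\,*}+\bar v_0\vec u)\big]\cdot\vec\sigma,\\ \operatorname{Tr}_A|u\rangle\langle v|&=\tfrac12\big[i\,\vec u\times\vec v^{\,*}-(u_0\vec v^{\,*}+\bar v_0\vec u)\big]\cdot\vec\sigma .\end{aligned} \tag{A.1}$$

For $\zeta=1$, the pair is locked exactly when $u_0\vec v^{\,*}+\bar v_0\vec u=0$. Then $u_0$ and $v_0$ either both vanish or are both nonzero. In the second case, $\vec u\times\vec v^{\,*}=0$, so the pair is silent. A locked pair thus lies in $\mathscr S$, or is silent with neither vector in $\mathscr S$.

Suppose an active space has an eigenvector $w\notin\mathscr S$. Every eigenvector with a different eigenvalue is proportional to the silent partner of $w$. Applying the same argument to that partner shows that the space is a plane with a silent pair of eigenvectors. So a single active space of a mechanism lies in $\mathscr S$.

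Conversely, all orthogonal pairs in $\mathscr S$ are locked. If the active space is all of $\mathscr S$, some eigenvector has two independent partners, and they cannot both be silent. This gives S1.

With two planes, the non-silent one lies in $\mathscr S$. The other contains $s$, so its pair is silent, say $(a\otimes b,a^\perp\otimes b^\perp)$. Their span contains $s$ only if $b\propto a^\perp$. The second pair is therefore $\{|01\rangle,|10\rangle\}$ in a suitable basis.

The first plane is then $\operatorname{span}(|00\rangle,|11\rangle)$. Its pair is non-silent exactly when $h$ is non-diagonal. This gives S2, including sufficiency.

### A.5 The case $\zeta=-1$

By (A.1), a pair is locked exactly when $\vec u\times\vec v^{\,*}=0$, in either order. A single plane gives A1.

We use two elementary facts. Changes of the common qubit basis act on $\vec w$ by arbitrary real rotations, up to an overall phase. Also, a nonzero vector in $\mathscr S$ with $\vec w\cdot\vec w=0$ is a multiple of $|00\rangle$ in a suitable basis, and conjugating its components gives a multiple of $|11\rangle$.

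*One space of dimension at least three.* Since the order is irrelevant, assume $\dim\mathscr K^-\ge2$.

Suppose some $u\in\mathscr K^+$ has $\vec u\ne0$. Locking forces

$$\mathscr K^-=\operatorname{span}\Big(s,\ \sum_a\bar u_at_a\Big).$$

Orthogonality gives $u_0=0$ and $\vec u\cdot\vec u=0$. Hence $u=|00\rangle$ and $\mathscr K^-=\operatorname{span}(s,|11\rangle)$. Every vector of $\mathscr K^+$ is orthogonal to $s$ and has components parallel to $\vec u$, so $\mathscr K^+=\mathbb C|00\rangle$.

If $h$ is not scalar on $\mathscr K^-$, its two eigenvectors there have components proportional to $\vec u^{\,*}$. Since $\vec u^{\,*}\times\vec u\ne0$, one of them must be $s$. In either case we obtain A3.

Otherwise $\mathscr K^+=\mathbb Cs$ and $\mathscr K^-\subseteq\mathscr S$. If $h$ is scalar on $\mathscr K^-$, we obtain A2. If not, each eigenvector in $\mathscr K^-$ determines, up to scale, all those in $\mathscr K^-$ with other eigenvalues. Thus $\mathscr K^-$ is a plane whose eigenvectors have conjugate components. Orthogonality makes them $|00\rangle$ and $|11\rangle$, which gives A3 again.

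Conversely, every pair involving $s$ is locked and non-silent, while $(|00\rangle,|11\rangle)$ is silent. So A2 and A3 are mechanisms.

*Two active planes.* Suppose one plane contains $s$. The other lies in $\mathscr S$, and as above its eigenvectors are $|00\rangle$ and $|11\rangle$. The first plane is then $\operatorname{span}(s,t_3)=\operatorname{span}(|01\rangle,|10\rangle)$. All orthogonal pairs in it are locked, and only $\{|01\rangle,|10\rangle\}$ is silent. This gives A4.

Suppose neither plane contains $s$. The map $w\mapsto\vec w$ is injective on each plane. Its image is $\operatorname{span}(\vec u,\vec u^{\,*})$, where $u$ is an eigenvector, and so has a real unit normal. That normal defines a vector of $\mathscr S$ orthogonal to the plane, which must belong to the other plane.

The two vectors obtained in this way are orthogonal. After a rotation, they are $t_1$ and $t_3$. The planes are therefore $\operatorname{span}(t_1,y)$ and $\operatorname{span}(t_3,y')$, where $y,y'$ form an orthonormal basis of $\operatorname{span}(t_2,s)$. Up to phases, $y$ and $y'$ have the form stated in A5, with $0<\beta<\pi/2$.

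For $u=at_1+by$ and $v=-\bar bt_1+\bar ay$, the locking condition is $(a^2+b^2)\cos\beta=0$. The eigenvectors are thus $t_1\pm iy$, and likewise $t_3\pm iy'$.

Finally, take $u=t_1+iy$, $v=t_1-iy$, $u'=t_3+iy'$ and $v'=t_3-iy'$. Equation (A.1) gives

$$\operatorname{Tr}_B|u\rangle\langle v|=i\cos\gamma\sin\beta\;\vec u\cdot\vec\sigma,\qquad \operatorname{Tr}_B|u'\rangle\langle v'|=-i\cos\gamma\cos\beta\;\vec u^{\,\prime}\cdot\vec\sigma .$$

The pairs are non-silent exactly when $\cos\gamma\ne0$. This gives A5 and completes the proof of Theorem 4.2. ∎
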